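\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hur}{\mathsf{Hur}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Prime Conductors of Function Fields via the Salvetti Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg and Shusterman obtained an asymptotic formula, with power saving, for the number of regular Galois extensions of $\F_q(t)$ with a given group and prime conductor, when $q$ is fixed and large. We give a short proof, with an explicit lower bound on $q$ and an explicit saving. It does not invoke the stability theorems of Landesman--Levy, a large monodromy theorem, or a count of components of Hurwitz spaces. These are replaced by a single vanishing theorem for braid groups, which we prove using a calculation in the Salvetti complex and Nakayama's lemma.
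\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological Stability}

Galois extensions of $\F_q(t)$ are points on Hurwitz spaces. One can count them for fixed $q$ if, in a linear range of degrees, a component of a Hurwitz space has no more homology than the configuration space it covers. To detect prime conductors one needs the same statement with twisted coefficients.

Let $G$ be a nontrivial finite group generated by a conjugacy class $R$. Let $m$ be the order of the elements of $R$, and put
\[
r=|R|,\qquad a=rm2^r+2.
\]
The braid group $B_n$ acts on $R^n$ from the right, its $i$th generator replacing $(x_i,x_{i+1})$ by $(x_{i+1},x_{i+1}^{-1}x_ix_{i+1})$. For an orbit $O$, let $W_O\subset\C[O]$ consist of the vectors whose coordinates sum to zero. Let $\Lambda_n=\bigoplus_k\wedge^k\C^n$, with $B_n$ acting on $\C^n$ through the permutation representation of $S_n$.

\begin{thm}\label{Vanishing}
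If $O\subseteq R^n$ is an orbit of tuples that generate $G$, then
\[
H_i(B_n,W_O\otimes\Lambda_n)=0\qquad\text{whenever } n\geq a(i+r+1).
\]
\end{thm}

Apart from the constants, the summand $k=0$ is the one-class case of a theorem of Landesman and Levy \cite[Theorem 1.4.2]{LL2}. The summand $\wedge^k\C^n$ is treated by their representation stability theorem \cite[Theorem 1.3.5]{LL3} when $n-k$ is large relative to $i$, and by Ellenberg and Shusterman \cite{ES} when $k$ is. Ma \cite{Ma1} has since sharpened the general vanishing theorem of \cite{ES}. Much better untwisted stable ranges than ours are found in \cite{Ma2} and, for transpositions in low degrees, in \cite{Wen}; both take the stable value from Landesman--Levy. The point of Theorem \ref{Vanishing} is its proof, which is direct and treats all $k$ together.

\subsection{Arithmetic Application}

Let $q$ be a prime power coprime to $|G|$ such that $x^q\in R$ for all $x\in R$. We normalize generators of tame inertia groups by one compatible system of roots of unity in $\overline{\F_q}$. Write $\mathcal E_q^R(G;n)$ for the set of regular Galois extensions $L/\F_q(t)$ in a fixed separable closure, each with an isomorphism $\Gal(L/\F_q(t))\cong G$, such that
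\begin{itemize}
\item $L$ is completely split at infinity;
\item the inertia generator at every ramified place lies in $R$;
\item the conductor $f_L$, the product of the monic irreducibles ramified in $L$, has degree $n$.
\end{itemize}
Conjectures of Boston and Markin \cite{BM} lead one to ask how often $f_L$ is irreducible. The answer is the main theorem of Ellenberg and Shusterman \cite[Theorem 1.2.3]{ES}, which we prove in the following form.

\begin{thm}\label{Main}
Suppose that $q\geq(4r)^{4a}$. Then as $n\to\infty$ we have
\[
\#\{L\in\mathcal E_q^R(G;n): f_L\text{ is irreducible}\}
=\frac{q}{(q-1)n}\,\#\mathcal E_q^R(G;n)\left(1+O\big(q^{-n/(4a)}\big)\right),
\]
with an implied constant depending only on $q$ and $|G|$.
\end{thm}

Since $r,m\leq|G|$, the hypothesis holds for all $q$ sufficiently large in terms of $|G|$.

\subsection{Old and New Ingredients}

The proof in \cite{ES} combines the three homological results mentioned above with a count of components from \cite{LWZB}. The representation stability theorem rests in turn on a computation of the stable homology of Hurwitz spaces of racks and on a large monodromy theorem of Shusterman. We use none of these results. Beyond textbook algebra, we quote only the Salvetti complex (Section \ref{Words}) and the standard facts on Hurwitz schemes and \'etale cohomology recalled in Section \ref{Primality}.

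Our plan is that of Landesman and Levy \cite{LL1,LL2}, who build on \cite{EVW,RW}: take cones on powers of the elements of $R$, filter by monodromy subgroups, and study localizations by comparing two-sided derived tensor products. Finite generation over these powers is in the spirit of \cite{BiM}. The algebraic model of the chains is that of \cite{ETW}. The braided vector space $V$ below is the space $\kappa R_\wedge$ of \cite{ES}, and irreducibility is detected by exterior powers as in \cite{Saw,ES}.

Three changes make the proof short. First, we work with $V$ from the start, so the twisted statement costs no more than the untwisted one. Second, we localize homology at maximal ideals of a commutative ring, so Nakayama's lemma takes the place of higher algebra. Third, every tensor product that arises there is computed by one recursion, Lemma \ref{Recursion}, in place of scanning arguments. This recursion adapts the computation of rack cohomology by Etingof and Gra\~na \cite{EG}.

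Section \ref{Algebra} sets up an algebra of chains and central elements $U_x$ of its homology. Section \ref{Torsion} bounds the weight $n$ of a class killed by powers of the $U_x$. Section \ref{Local} shows that the classes in Theorem \ref{Vanishing} are killed by such powers, and Section \ref{Primality} deduces Theorem \ref{Main}.

\section{The Algebra of Chains}\label{Algebra}

In this section $R$ may be any conjugacy-closed subset of a finite group $G$ with $x^m=1$ for all $x\in R$.

\subsection{Letters and Words}\label{Words}

To each $x\in R$ attach two \emph{letters}, a plain one $x$ and a marked one $\underline x$. Let $V$ be the complex vector space with the letters as a basis, so that words form a basis of $T=\bigoplus_{j\geq0}V^{\otimes j}$. For letters $v,y$, define $v^y$ by conjugating the element underlying $v$ by the one underlying $y$ (so $x^y=y^{-1}xy$), keeping the marking of $v$, and multiplying by $-1$ if both letters are marked. The braiding $v\otimes y\mapsto y\otimes v^y$ makes $V^{\otimes n}$ a right $B_n$-module. Recording marked positions $i_1<\dots<i_k$ as $e_{i_1}\wedge\dots\wedge e_{i_k}$ gives
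\[
V^{\otimes n}\cong\C[R^n]\otimes\Lambda_n.
\]

Given a word $w$ of length $|w|$ and a subset of its positions, move the letters in these positions to the front, keeping their order, by the rule $vy\mapsto-yv^y$. Write the result as $w'w''$, where $w'$ consists of the moved letters and all signs are absorbed in $w''$. Sums involving $w',w''$ run over all subsets of the positions.

Let $A$ be the free associative algebra on symbols $[w]$, one for each nonempty word, of \emph{degree} $|w|-1$ and \emph{weight} $|w|$. Extend the brackets linearly, set $[\emptyset]=0$, and give $A$ the differential determined by the graded Leibniz rule and
\begin{equation}\label{dA}
d[w]=\sum(-1)^{|w'|}[w'][w''].
\end{equation}

Salvetti's theorem \cite{Sal} (see also \cite{Ca}) computes the homology of $B_n$ with coefficients in a right module $M$ by the complex $\bigoplus_{I\subseteq\{1,\dots,n-1\}}Me_I$, in which $e_I$ has degree $|I|$ and
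\[
d(\mu e_I)=\sum_{i\in I}\sum_\beta(-1)^{\#\{j\in I:\,j\leq i\}+\operatorname{length}(\beta)}\,\mu\tilde\beta\,e_{I\setminus\{i\}}.
\]
Here $\beta$ runs over the shortest representatives of the cosets $S_I/S_{I\setminus\{i\}}$ of parabolic subgroups of $S_n$, and $\tilde\beta$ is the positive lift of $\beta$. For $M=V^{\otimes n}$ this is the weight $n$ part of $A$, with $i\in I$ meaning that positions $i$ and $i+1$ share a bracket. Hence
\[
H_i(A)=\bigoplus_{n\geq0}H_i(B_n,V^{\otimes n}).
\]
As $B_n$ acts through a finite group, subrepresentations of $V^{\otimes n}$ are direct summands. We therefore view their homology as a subspace of $H_*(A)$.

The algebra of coinvariants $C=H_0(A)$ is generated by the letters subject to $vy=yv^y$. In particular $yC=Cy$ for every letter $y$, and marked letters have square zero. By moving copies of a letter to the left we get the \emph{collection rule}: in $C$, a word containing $k$ copies of $y$ equals $\pm y^k$ times a word.

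\subsection{Koszul Complexes}

Let $P=A\otimes T\otimes A$ be the free bimodule on symbols $\langle w\rangle$ of degree and weight $|w|$, with
\[
d\langle w\rangle=\sum\Big([w']\langle w''\rangle-(-1)^{|w'|}\langle w'\rangle[w'']\Big).
\]
This is the cone of the map $A\otimes T_{>0}\otimes A\to A\otimes A$ sending $\langle w\rangle$ to $[w]\otimes1-1\otimes[w]$. Since $A$ is free, that map is injective with cokernel $A$, so $P\to A$ is a resolution.

For a right differential graded (dg) $A$-module $X$ and a left $C$-module $S$, put
\[
K(X,S)=X\otimes_AP\otimes_AS=X\otimes T\otimes S.
\]
This is the derived tensor product. In particular $K(A,S)\to S$ is a quasi-isomorphism. For a right $C$-module $M$ placed in degree zero, $K_j(M,S)=M\otimes V^{\otimes j}\otimes S$ and
\begin{equation}\label{dK}
\begin{split}
d(\mu\otimes v_1\cdots v_j\otimes s)=\sum_{i=1}^j(-1)^{i-1}\Big(&\mu v_i\otimes v_1^{v_i}\cdots v_{i-1}^{v_i}v_{i+1}\cdots v_j\otimes s\\
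&-\mu\otimes v_1\cdots v_{i-1}v_{i+1}\cdots v_j\otimes v_i^{v_{i+1}\cdots v_j}s\Big).
\end{split}
\end{equation}
Filtering by word length gives a spectral sequence
\begin{equation}\label{SS}
E^2_{j,p}=H_jK(H_p(X),S)\ \Longrightarrow\ H_{j+p}K(X,S),\qquad E^2_{0,p}=H_p(X)\otimes_CS.
\end{equation}
All our dg modules $X$ will be graded by weight, with homology in nonnegative degrees and weights, finite-dimensional in each weight.

\subsection{Central Elements}

For a letter $y$, the map $v\mapsto v^y$ commutes with the braiding. It thus extends to automorphisms of $T$, $A$ and $C$, written in the same way. Using plain letters, put
\[
U_x=x^m\in C\quad(x\in R),\qquad z=\frac1{|R|}\sum_{x\in R}x\quad(\text{if }R\neq\emptyset).
\]

\begin{lem}\label{Central}
The elements $U_x$ and $z$ are central in $H_*(A)$. For every right dg $A$-module $X$, multiplication by $U_x$ on $H_*(X)$ is induced by an endomorphism of $X$ in the derived category that raises weights by $m$.
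\end{lem}

\begin{proof}
Separate the terms of \eqref{dA} according to whether the last, respectively the first, position is moved. Since $z^y=z$ for every letter $y$, we get
\begin{align*}
d[wx]&=\sum\Big((-1)^{|w'|}[w'][w''x]-(-1)^{|w|}[w'x][w'']^x\Big),\\
d[zw]&=\sum\Big([w'][zw'']-(-1)^{|w'|}[zw'][w'']\Big).
\end{align*}
These identities say that
\[
\phi(\alpha\langle w\rangle\beta)=(-1)^{|w|}\alpha[wx]\beta^x,\qquad
\psi(\alpha\langle w\rangle\beta)=\alpha[zw]\beta
\]
are chain maps $P\to A$. For $\alpha\in H_*(A)$ we have $\alpha\langle\emptyset\rangle=\langle\emptyset\rangle\alpha$ in $H_*(P)$. Applying $\phi$ and $\psi$ gives $\alpha x=x\alpha^x$ and $\alpha z=z\alpha$, and the first assertion follows.

Next, $1\otimes\phi$ is a module map from $X\otimes_AP\simeq X$ to $X$ with its action twisted by $\beta\mapsto\beta^x$. On homology it is multiplication by $x$. Since $x^x=x$ and the $m$-fold twist is trivial, the composite of $m$ such maps is the desired endomorphism.
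\end{proof}

\section{Bounds on Torsion}\label{Torsion}

We return to a generating conjugacy class $R$. Let $\C_0$ be the one-dimensional $C$-module of weight zero on which all letters act as zero. We call $X$ \emph{$b$-bounded} if $H_jK(X,\C_0)$ lies in weights at most $j+b$ for every $j$. Thus $A$ is $0$-bounded.

\subsection{Connected Covers}

For a subgroup $N\leq G$, let $A_N$ be the algebra built from $R\cap N$. It is the quotient of $A$ by the brackets containing a letter outside $N$. Let $A^N\subseteq A_N$ be the dg ideal spanned by the monomials whose letters generate $N$.

\begin{lem}\label{Connected}
The right $A$-module $A^G$ is $r$-bounded.
\end{lem}

\begin{proof}
We first show that $A_N$ is $0$-bounded. Write each word as $w_1w_2$, where $w_1$ is the longest prefix with letters in $N$. The differential of $K(A_N,\C_0)=A_N\otimes T$ removes from a word only letters in $N$. It therefore keeps the first letter of $w_2$ outside $N$, and either fixes $w_2$ or shortens it. Filter by $|w_2|$. The associated graded complex is a sum, over the possible $w_2$, of copies of the resolution of $\C_0$ over $A_N$, shifted by $|w_2|$ in both degree and weight. So $A_N$ is $0$-bounded.

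For subgroups $N$ generated by subsets of $R$, we now show by induction that $A^N$ is $|R\cap N|$-bounded. The module $A_N/A^N$ has a finite filtration with quotients $A^{N'}$, for proper subgroups $N'<N$ generated by subsets of $R$. Hence it is $(|R\cap N|-1)$-bounded. We conclude by the exact sequence
\[
H_{j+1}K(A_N/A^N,\C_0)\to H_jK(A^N,\C_0)\to H_jK(A_N,\C_0).\qedhere
\]
\end{proof}

\subsection{A Vanishing Line}

The induction in the next lemma is the one used in \cite{ES}, following \cite{EVW}.

\begin{lem}\label{Line}
Suppose that $X$ is $b$-bounded and that all words of length greater than $e$ annihilate $H_*(X)$. Then $H_p(X)$ lies in weights at most $(e+2)p+e+b$.
\end{lem}

\begin{proof}
Induct on $p$, using \eqref{SS} with $S=\C_0$. The term $E^\infty_{0,p}$ has weights at most $p+b$. The differentials into position $(0,p)$ come from subquotients of $H_{p-j+1}(X)\otimes V^{\otimes j}$ with $2\leq j\leq p+1$, whose weights are at most
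\[
(e+2)(p-j+1)+e+b+j\leq(e+2)p+b.
\]
So $E^2_{0,p}=H_p(X)/H_p(X)V$ has weights at most $(e+2)p+b$. Thus $H_p(X)$ is generated in these weights, and multiplication by words adds at most $e$.
\end{proof}

\begin{prop}\label{TorsionBound}
Let $X$ be an $r$-bounded module.
\begin{enumerate}
\item Each $H_p(X)$ is finitely generated over $\C[U_x:x\in R]$.
\item Suppose that all the differences $U_x-U_y$ act nilpotently on each $H_p(X)$. If a nonzero class of weight $n$ in $H_i(X)$ is killed by a power of some $U_x$, then $n<a(i+r+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
List the $U_x$ as $U_1,\dots,U_r$, starting with the one in (2). Put $X_0=X$, and let $X_j$ be a cone of the endomorphism $U_j$ of $X_{j-1}$ given by Lemma \ref{Central}. We have exact sequences of $C$-modules
\begin{equation}\label{Cone}
0\to H_p(X_{j-1})/U_j\to H_p(X_j)\to\ker\big(U_j\mid H_{p-1}(X_{j-1})\big)\to0,
\end{equation}
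in which the surjection lowers weights by $m$. So $U_j^2$ kills $H_*(X_j)$, and each later cone at most doubles this exponent. Hence every $U_x^{2^r}$ kills $H_*(X_r)$.

A word of length greater than $e=rm2^r$ contains some marked letter twice or some plain letter $m2^r$ times. By the collection rule it kills $H_*(X_r)$. Each cone takes a $b$-bounded module to a $(b+m-1)$-bounded one, so $X_r$ is $rm$-bounded. As $a=e+2$, Lemma \ref{Line} shows that
\begin{equation}\label{Top}
H_p(X_r)\text{ lies in weights less than }a(p+1)+rm.
\end{equation}

In particular $H_p(X_r)$ is finite-dimensional. If $H_p(X_j)$ is finitely generated over the Noetherian ring $\C[U_1,\dots,U_r]$, then so is $H_p(X_{j-1})/U_j$ by \eqref{Cone}, and so is $H_p(X_{j-1})$ by the graded Nakayama lemma. This proves (1).

In (2), $U_1$ and all the differences act nilpotently on $H_p(X_j)$ for $j\geq1$, by \eqref{Cone}. Hence so does every $U_x$. The last nonzero multiple of our class by a power of $U_1$ lifts through \eqref{Cone} to a nonzero class in $H_{i+1}(X_1)$ of weight at least $n+m$. Repeating with $U_2,\dots,U_r$ gives a nonzero class in $H_{i+r}(X_r)$ of weight at least $n+rm$. Now apply \eqref{Top}.
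\end{proof}

\section{Homological Vanishing}\label{Local}

\subsection{A Recursion}

In this subsection $R$ is again any conjugacy-closed subset as in Section \ref{Algebra}. For a function $u\colon R\to\C$, say that a nonzero left or right $C$-module has \emph{type $u$} if each $U_x$ acts as the scalar $u(x)$, while the marked letters and the plain letters $x$ with $u(x)=0$ act as zero. The remaining letters then act invertibly. Put
\[
N_u=\{g\in G: u(g^{-1}xg)=u(x)\text{ for all }x\in R\}.
\]
Since $yU_x=U_xy=yU_{x^y}$, letters outside $N_u$ act as zero on a module of type $u$. So if such a module exists, the support of $u$ lies in $N_u$, and we can form the group $\Theta$ with generators $\theta_x$, for $u(x)\neq0$, and relations
\[
\theta_x^m=1,\qquad\theta_x\theta_y=\theta_y\theta_{x^y}.
\]
This group is finite, because collecting letters shortens every long word.

For a left $C$-module $S$ and a letter $y$, let $S^y$ be $S$ with each letter $v$ acting as $v^y$. If $S$ has type $u$, then $S^y$ has type $x\mapsto u(x^y)$.

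\begin{lem}\label{Recursion}
Let $M$ be a right module and $S$ a left module, both of type $u$. Then $\Theta$ acts on $K(M,S)$ from the right by
\[
\theta_x\colon\mu\otimes w\otimes s\mapsto\mu x\otimes w^x\otimes x^{-1}s,
\]
and the action on homology is trivial. For $j\geq1$, splitting off the last letter gives an isomorphism
\[
H_jK(M,S)\cong\Big(\bigoplus_yH_{j-1}K(M,S^y)\Big)_\Theta,
\]
where $y$ runs over the plain and marked letters in $N_u$.
\end{lem}

\begin{proof}
To begin with, allow $S$ to have any type $u'$. For a letter $y$ define maps $K(M,S^y)\to K(M,S)$ by
\[
h_y(\mu\otimes w\otimes s)=\mu\otimes wy\otimes s,
\]
\[
\lambda_y(\mu\otimes w\otimes s)=\mu y\otimes w^y\otimes s,\qquad
\rho_y(\mu\otimes w\otimes s)=\mu\otimes w\otimes ys.
\]
The relation $vy=yv^y$ shows that $\lambda_y$ and $\rho_y$ commute with every term of \eqref{dK}. Isolating the last summand of \eqref{dK} gives
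\begin{equation}\label{Homotopy}
dh_y=h_yd+(-1)^{j-1}(\lambda_y-\rho_y)\qquad\text{on }K_{j-1}(M,S^y).
\end{equation}
So $\lambda_y$ and $\rho_y$ are homotopic chain maps. For plain $x$, the composite of $m$ maps $\lambda_x$ through the successive twists of $S$ is the scalar $u(x)$, and the corresponding composite of the $\rho_x$ is $u'(x)$. Hence $K(M,S)$ is acyclic unless $u'=u$.

Now let $u'=u$. If $u(x)\neq0$, then $\rho_x$ is invertible, and $\theta_x=\lambda_x\circ\rho_x^{-1}$ is homotopic to the identity. These maps satisfy the relations of $\Theta$. For every other letter $y$, both $\lambda_y$ and $\rho_y$ vanish. Thus, for all $y$, the map $\lambda_y-\rho_y$ becomes zero in the coinvariants $K(M,S)_\Theta$.

For $j\geq1$ the maps $h_y$ identify $\bigoplus_yK_{j-1}(M,S^y)$ with $K_j(M,S)$, where $y$ runs over all letters. Since $\Theta$ commutes with each term of \eqref{dK}, it acts on the complex $\bigoplus_yK(M,S^y)$. By \eqref{Homotopy}, the coinvariants of this complex, shifted up by one, form the positive degree part of $K(M,S)_\Theta$, and the differential from that part to degree zero vanishes. Coinvariants under a finite group commute with homology over $\C$, so we obtain the asserted formula with $y$ running over all letters. Finally, if $y$ is outside $N_u$, then the type of $S^y$ differs from $u$, so $K(M,S^y)$ is acyclic.
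\end{proof}

\subsection{Localization}

Let $R$ be a generating conjugacy class, and let $Z\subseteq C$ be the central subalgebra generated by $z$ and the $U_x$. By Proposition \ref{TorsionBound}(1), every $H_p(A)$, and in particular $C$, is a finitely generated $Z$-module. Let $\chi\colon C\to\C$ be the homomorphism sending plain letters to $1$ and marked letters to $0$.

Take a maximal ideal $\mm$ of $Z$, and let $u(x)\in\C$ be the residue of $U_x$. In two cases we attach to $\mm$ a quotient $\bar V$ of the braided vector space $V$.
\begin{enumerate}
\item[(i)] \emph{The function $u$ is not constant.} Then $N_u\neq G$. Let $\bar V$ be the space built from $R\cap N_u$, with $V\to\bar V$ killing all other letters.
\item[(ii)] \emph{The ideal $\mm$ is $Z\cap\ker\chi$.} Let $\bar V$ be the two-dimensional space built from the subset $\{1\}$ of the trivial group, with $V\to\bar V$ remembering only the marking.
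\end{enumerate}
Write $\bar A,\bar C,\bar K$ for the objects built from $\bar V$, and let $J$ be the kernel of $A\to\bar A$.

\begin{prop}\label{Localization}
In both cases $H_*(J)_\mm=0$.
\end{prop}

\begin{proof}
Let $Q$ be the quotient of the nonzero finite-dimensional algebra $C/\mm C$ by the marked letters and the plain letters with $u(x)=0$. These letters are nilpotent in $C/\mm C$, and $yC=Cy$, so they generate a nilpotent ideal. Thus $Q$ has type $u$ on both sides, and Nakayama's lemma gives
\begin{equation}\label{Nakayama}
M\otimes_CQ=0\ \Longrightarrow\ M_\mm=0
\end{equation}
for finitely generated right $C$-modules $M$. The same holds for left modules.

\emph{Step 1: $Q$ is a quotient of $\bar C$, and $K(Q,Q)\to\bar K(Q,Q)$ is a quasi-isomorphism.}

In case (i), every module of type $u$ is a $\bar C$-module, as letters outside $N_u$ act on it as zero. We claim that $H_jK(Q,S)\to H_j\bar K(Q,S)$ is bijective for all $S$ of type $u$. For $j=0$ both sides are $Q\otimes_CS$. Lemma \ref{Recursion} gives the same recursion for $K$ and for $\bar K$, with the same letters and the same group $\Theta$, so the claim follows by induction on $j$.

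In case (ii), $Q$ is a quotient of the group algebra of the finite group $\Theta$, so the plain letters act on it unitarily for some inner product. Their average $z$ acts as the identity, which forces each of them to do so. Hence $Q=\C$, with $C$ acting through $\chi$, and $Q^y=Q$ for all $y$. The complex $\bar K(Q,Q)$ has terms $\bar V^{\otimes j}$ and zero differential. Since $R$ is a single class generating $G$, we have $V_\Theta=\bar V$. Lemma \ref{Recursion} therefore gives
\[
H_jK(Q,Q)\cong\big(H_{j-1}K(Q,Q)\otimes V\big)_\Theta=H_{j-1}K(Q,Q)\otimes\bar V,
\]
compatibly with the maps to $\bar V^{\otimes j}$. Again we conclude by induction.

\emph{Step 2: $K(M,Q)_\mm\to\bar K(M,Q)_\mm$ is a quasi-isomorphism for every right $\bar C$-module $M$,} where $Z$ acts through $M$.

Before localization this map is surjective with kernel $M\otimes_{\bar C}D$, where $D$ is the complex of finitely generated free left $\bar C$-modules with
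\[
D_j=\bar C\otimes\ker(V^{\otimes j}\to\bar V^{\otimes j})\otimes Q.
\]
By Step 1, $Q\otimes_{\bar C}D$ is acyclic. If $j$ were the least degree with $H_j(D)_\mm\neq0$, we would have $Q\otimes_{\bar C}H_j(D)=H_j(Q\otimes_{\bar C}D)=0$, contrary to \eqref{Nakayama}. So $D_\mm$ is acyclic. Being free over $\bar C_\mm$ and bounded below, it is contractible, and Step 2 follows.

\emph{Step 3: conclusion.}

For a bimodule $X$, \eqref{SS} is a spectral sequence of left $C$-modules, so it can be localized at $\mm$. For $X=\bar A$ and $X=J$, the left and right actions of $Z$ on $H_*(X)$ agree by Lemma \ref{Central}. Step 2 with $M=H_p(\bar A)$ then shows that the second map in
\[
K(A,Q)\to K(\bar A,Q)\to\bar K(\bar A,Q)
\]
is an isomorphism on localized homology. So is the composite, since both ends are resolutions of $Q$. Hence so is the first map, and its kernel satisfies $H_*K(J,Q)_\mm=0$.

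Suppose that $p$ is the least degree with $H_p(J)_\mm\neq0$. In the localized spectral sequence for $K(J,Q)$, the corner term $H_p(J)\otimes_CQ$ survives, so it is zero. As $H_p(J)\subseteq H_p(A)$ is finitely generated, this contradicts \eqref{Nakayama}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vanishing}]
In case (i) we have $A^G\subseteq J$, because $N_u\neq G$, and so $H_p(A^G)_\mm=0$. Thus every maximal ideal in the support of the finitely generated $Z$-module $H_p(A^G)$ contains all the differences $U_x-U_y$. By the Nullstellensatz these differences act nilpotently on $H_p(A^G)$.

Take $\alpha\in H_i(B_n,W_O\otimes\Lambda_n)\subseteq H_i(A^G)$. Since vectors in $W_O$ have sum zero, $\alpha$ lies in $H_i(J)$ for the ideal $J$ of case (ii). So $f\alpha=0$ for some $f\in Z$ with $\chi(f)\neq0$.

Put $U=\prod_{x\in R}U_x$ and $M=H_i(A)[U^{-1}]$. The plain letters act invertibly on $M$, making it a left module over the group
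\[
\Gamma=\langle R: xy=yx^y\rangle.
\]
Taking the product in $\Gamma$ of the elements underlying a monomial grades $A$, and hence $M$, by $\Gamma$. We have $M_\gamma=\gamma M_1$, so each $M_\gamma$ maps injectively to the coinvariants $M_\Gamma$. The image of $f\alpha$ in $M_\Gamma$ is $\chi(f)$ times that of $\alpha$, so the image of $\alpha$ is zero. As $O$ is a single orbit, $\alpha$ is homogeneous for this grading, and therefore $\alpha=0$ in $M$.

So $\alpha$ is killed by a power of $U$. Since $U-U_x^r$ acts nilpotently on $H_i(A^G)$, it is also killed by a power of $U_x$. By Lemma \ref{Connected} and Proposition \ref{TorsionBound}(2), $\alpha=0$ if $n\geq a(i+r+1)$.
\end{proof}

\section{Primality of Conductors}\label{Primality}

Let $\Conf^n$ be the scheme of monic squarefree polynomials of degree $n$. Its complex points form a $K(B_n,1)$. Fix a prime $\ell\nmid q$, and view rational representations of $S_n$ as $\Q_\ell$-sheaves on $\Conf^n$ and its covers. Besides the Grothendieck--Lefschetz trace formula and Poincar\'e duality, we use three standard facts.
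\begin{itemize}
\item There is a finite \'etale map $\pi\colon\Hur\to\Conf^n$ over $\F_q$ with $\Hur(\F_q)=\mathcal E_q^R(G;n)$ and $\pi(L)=f_L$. Over $\overline{\F_q}$ it lifts to a finite \'etale cover of $\Conf^n$ over the Witt vectors. A complex fiber of the lift is the cover given by the $B_n$-set of tuples in $R^n$ that generate $G$ and have product $1$. See \cite[\S7]{EVW} and \cite[\S11]{LWZB}.
\item For a finite \'etale cover of $\Conf^n$ over these Witt vectors, with coefficients in a representation of $S_n$, the special fiber and the complex fiber have the same Betti numbers. This is the $S_n$-equivariant comparison of \cite[Lemma 7.6, Proposition 7.7]{EVW}, applied after ordering the roots and with $\ell$-adic coefficients.
\item For a lisse sheaf with finite monodromy, the eigenvalues of Frobenius on $H^j_c$ have absolute value at most $q^{j/2}$ \cite{De}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Main}]
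Let $E_k=\wedge^k\std_n$ for $0\leq k\leq n-1$, where $\std_n$ is the standard $(n-1)$-dimensional representation of $S_n$. Over $\C$ it is a summand of $\Lambda_n$. For $f\in\Conf^n(\F_q)$, let $\sigma_f$ be the permutation of the roots of $f$ by Frobenius. If the irreducible factors of $f$ have degrees $n_1,n_2,\dots$, then $\det(1-t\sigma_f\mid\std_n)=(1-t)^{-1}\prod_j(1-t^{n_j})$. Letting $t\to1$ gives
\begin{equation}\label{Hooks}
\mathbf 1_{\mathrm{irr}}(f)=\frac1n\sum_{k=0}^{n-1}(-1)^k\tr(\sigma_f\mid E_k).
\end{equation}

For a connected component $Y$ of $\Hur_{\overline{\F_q}}$, the trace map splits $(\pi|_Y)_*\Q_\ell$ as $\Q_\ell\oplus\mathcal W_Y$. Writing $h^i$ for Betti numbers over $\overline{\F_q}$, we have
\[
\sum_Yh^i(\Conf^n,\mathcal W_Y\otimes E_k)=h^i(\Hur,E_k)-h^0(\Hur,\Q_\ell)\,h^i(\Conf^n,E_k).
\]
The right side is unchanged on passing to $\C$, where the same identity holds. All these local systems are self-dual, so for each $Y$ Poincar\'e duality gives
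\[
h_c^{2n-i}(\Conf^n,\mathcal W_Y\otimes E_k)\leq\sum_O\dim H_i(B_n,W_O\otimes E_k),
\]
with $O$ running over the orbits of generating tuples. By Theorem \ref{Vanishing} the right side vanishes for $i\leq n/a-r-1$. By the Salvetti complex, its sum over all $i$ and $k$ is at most $2^{n-1}r^n\sum_k\dim E_k\leq(4r)^n$.

Suppose now that $Y$ is defined over $\F_q$. The trace function of $\mathcal W_Y$ at $f$ is $\#\{L\in Y(\F_q):f_L=f\}-1$. The trace formula and Deligne's bound yield
\[
\sum_{k=0}^{n-1}\Bigg|\sum_{L\in Y(\F_q)}\tr(\sigma_{f_L}\mid E_k)-\sum_{f\in\Conf^n(\F_q)}\tr(\sigma_f\mid E_k)\Bigg|
\leq(4r)^nq^{\,n-\frac n{2a}+\frac{r+1}2}\leq q^{\frac{r+1}2}q^{\,n-\frac n{4a}}.
\]
For $n\geq2$ there are $(1-1/q)q^n$ monic squarefree polynomials of degree $n$, of which $(q^n+O(q^{n/2}))/n$ are irreducible. The term $k=0$ and the identity \eqref{Hooks} therefore give, respectively,
\begin{align*}
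\#Y(\F_q)&=\Big(1-\frac1q\Big)q^n\Big(1+O\big(q^{-n/(4a)}\big)\Big),\\
\#\{L\in Y(\F_q):f_L\text{ is irreducible}\}&=\frac{q^n}n\Big(1+O\big(q^{-n/(4a)}\big)\Big),
\end{align*}
uniformly in $Y$. So the asserted formula holds with $Y(\F_q)$ in place of $\mathcal E_q^R(G;n)$. Every point of $\Hur(\F_q)$ lies on exactly one component $Y$, and that component is defined over $\F_q$. Summing over these components proves the theorem; if there are none, both sides are zero.
\end{proof}

\begin{thebibliography}{LWZB}

\bibitem[BiM]{BiM} A. Bianchi and J. Miller, \emph{Polynomial stability of the homology of Hurwitz spaces}, arXiv:2303.11194.

\bibitem[BM]{BM} N. Boston and N. Markin, \emph{The fewest primes ramified in a $G$-extension of $\Q$}, Ann. Sci. Math. Qu\'ebec \textbf{33} (2009), 145--154.

\bibitem[Ca]{Ca} F. Callegaro, \emph{Salvetti complex, spectral sequences and cohomology of Artin groups}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), 267--296.

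\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[ES]{ES} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[ETW]{ETW} J. Ellenberg, T. Tran, and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh, and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.

\bibitem[EG]{EG} P. Etingof and M. Gra\~na, \emph{On rack cohomology}, J. Pure Appl. Algebra \textbf{177} (2003), 49--59.

\bibitem[LL1]{LL1} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.

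\bibitem[LL2]{LL2} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LL3]{LL3} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.

\bibitem[LWZB]{LWZB} Y. Liu, M. M. Wood, and D. Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. \textbf{237} (2024), 49--116.

\bibitem[Ma1]{Ma1} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem[Ma2]{Ma2} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$}, arXiv:2611.23721.

\bibitem[RW]{RW} O. Randal-Williams, \emph{Homology of Hurwitz spaces and the Cohen--Lenstra heuristic for function fields (after Ellenberg, Venkatesh, and Westerland)}, S\'eminaire Bourbaki, Ast\'erisque \textbf{422} (2020).

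\bibitem[Sal]{Sal} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. \textbf{1} (1994), 565--577.

\bibitem[Saw]{Saw} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.

\bibitem[Wen]{Wen} H. Wen, \emph{The rational Picard group of simple Hurwitz spaces}, arXiv:2611.37988.

\end{thebibliography}

\end{document}
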